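\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pw}{P_\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Modulated Contact Processes, Power Law Lifetimes and Temporal Griffiths Phases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A thriving population in a constant environment survives for a time that is exponential in the size of its habitat. When good and bad seasons affect the whole habitat at once, the physics literature predicts that the lifetime is only a power of the size, with a nonuniversal exponent. This regime is called a temporal Griffiths phase. The prediction has been proved for well-mixed models, while for lattice models it has rested on renormalization heuristics and simulations.

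We prove it for the discrete-time contact process on $\Z^d$ with i.i.d.\ time-dependent infection rates, in every dimension and throughout the supercritical phase. The lifetime in a box of $N$ sites is $N^{\theta+o(1)}$, where $\theta$ is the last zero of a limiting logarithmic moment function. The exponent always exceeds $1/d$, and it is finite exactly when the worst season is subcritical. The same exponent governs finite clusters: the probability of dying out after time $t$ is $t^{1-d\theta+o(1)}$. The proofs start from a comparison of the occupied blocks with a modulated branching process.

\medskip
\noindent\textbf{Keywords:} Contact process, oriented percolation, temporal disorder, temporal Griffiths phase, extinction time, power laws, modulated branching processes, multiscale analysis.
\end{abstract}

\section{Introduction}

Weather, food supply and seasonal contact patterns act on all members of a population at the same time. Such fluctuations do not average out as the population grows, and so they change the risk of extinction qualitatively. For a well-mixed population, Leigh \cite{Leigh} and Lande \cite{Lande} argued that the mean lifetime grows like a power of the carrying capacity. Prodhomme and Strickler \cite{PS} proved a result of this kind for multitype epidemics in a randomly switching environment. By contrast, the supercritical contact process with constant rates lives for a time that is exponential in the volume \cite{DS,Mountford}.

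Lattice models with time-dependent random rates have been studied in physics for a long time; see, e.g., Jensen \cite{Jensen}. In 2011, Vazquez, Bonachela, L\'opez and Mu\~noz \cite{VBLM} predicted that, for $d\ge2$, part of the active phase is a \emph{temporal Griffiths phase}, in which a system of $N$ sites lives for a time of order $N^{1/\kappa}$. Vojta and Hoyos \cite{VH} developed a renormalization theory of this regime. Barghathi, Vojta and Hoyos \cite{BVH} observed the power law in simulations for both $d=1$ and $d=2$. They found that $\kappa$ decreases as the infection rate grows, and that it stays finite at the critical point, with estimated values $0.85$ and $1.9$, respectively.

The closest rigorous result is due to Kesten, Sidoravicius and Vares \cite{KSV}. They proved that planar oriented percolation survives the insertion of bad time layers, provided that these are sufficiently rare. To our knowledge, the existence of the lifetime exponent has not been proved for a lattice model with temporal disorder, even perturbatively. The difficulty is that a population with local interactions recovers slowly. If a bad period lowers the density to $x$, then recovery takes a time of order at least $x^{-1/d}$, during which further bad periods occur on all smaller scales.

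Our starting point is the work of Jelenkovi\'c and Tan \cite{JT} on modulated branching processes with a reflecting barrier. They showed that alternating expansions and contractions produce a power law whose exponent is a zero of a limiting logarithmic moment function. Their proof raises the barrier, and uses subadditivity in the initial population, until the process can be compared with a product of random factors. We apply this idea to the reciprocal of the survival probability. Raising the barrier now means replacing one infected site by an infected block whose side is comparable to the length of the period considered. The resulting moment bound, Lemma~\ref{l:block}, is uniform over all scales.

Theorem~\ref{t:life} establishes the power law for the lifetime in all dimensions and for all supercritical infection rates, and it identifies the exponent $\theta=1/\kappa$. Theorem~\ref{t:cluster} shows that $\theta$ also determines the tail of the duration of a finite epidemic. Theorem~\ref{t:exponent} determines when $\theta$ is finite, and proves that $\kappa$ is decreasing and that $\kappa<d$.

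Several other ingredients have precedents. Seeds and the use of orthants come from Bezuidenhout and Grimmett \cite{BG}. Our way of converting a surplus of infection into a drift is modeled on the proof that the one-dimensional edge speed is strictly increasing \cite{Durrett}. Multiscale arguments that tolerate sparse bad layers appear in \cite{KSV}. The use of supermultiplicativity to compare moment and tail exponents, and the universal lower bound on the exponent, have analogues for directed polymers \cite{JL}.

Section~\ref{s:model} defines the model and compares it with multiplicative processes. Section~\ref{s:main} states the main results, and Section~\ref{s:related} discusses related models and the questions that remain. The longer proofs are in Section~\ref{s:proofs}.

\section{Modulated Contact Processes}\label{s:model}

Fix $d\ge1$. We write $|x|$ for the supremum norm and $\Lambda_r=\{x\in\Z^d:|x|\le r\}$. The environment $\omega=(\omega_t)_{t\in\Z}$ is an i.i.d.\ sequence with values in $[w_-,w_+]\subset(0,\infty)$, where $w_-$ is the essential infimum of $\omega_0$.

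\begin{definition}
Draw an oriented edge from $(x,t)$ to $(y,t+1)$ whenever $\|x-y\|_1\le1$. Given $\omega$ and $\lambda>0$, the edges are open independently, those leaving level $t$ with probability $1-e^{-\lambda\omega_t}$. The modulated contact process $\xi^A_t$ is the set of $y$ such that an open path leads from $A\times\{0\}$ to $(y,t)$.
\end{definition}

We write $\Pw$ for the law given $\omega$, and $\P,\E$ for the joint law and its expectation. Every edge is open with $\Pw$-probability in $[p_-,p_+]\subset(0,1)$, where $p_\pm=1-e^{-\lambda w_\pm}$. Both laws are invariant under spatial translations and reflections, and $\P$ is also invariant under time shifts and time reversal. The edges are increasing functions of independent variables, so Harris' inequality holds under both laws. Paths travel at speed at most one.

Let $\tau=\inf\{t:\xi^{\{0\}}_t=\emptyset\}$. Let $\tau_L$ be the extinction time when the process starts from $\Lambda_L$ and paths are confined to $\Lambda_L$, and put $N=|\Lambda_L|$. Define
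\[
\lambda_c=\inf\{\lambda:\P[\tau=\infty]>0\}.
\]
If $\lambda_0\in(0,\infty)$ denotes this threshold for $\omega\equiv1$, then $\lambda_0/w_+\le\lambda_c\le\lambda_0/w_-$.

\begin{definition}
Let $I=[s,s+T]$ have integer endpoints and length $|I|=T\ge1$. Under $\Pw$, let
\begin{itemize}
\item $\rho(I)$ be the probability that $(0,s)$ is connected to level $s+T$;
\item $\mu(I)$ be the mean number of sites of level $s+T$ reached from $(0,s)$;
\item $b(I)$ be the probability that $\Lambda_T\times\{s\}$ is connected to level $s+T$.
\end{itemize}
We abbreviate $\rho_t=\rho([0,t])$ and $\mu_t=\mu([0,t])$.
\end{definition}

These variables depend only on $\omega_s,\dots,\omega_{s+T-1}$. For adjacent intervals $I,I'$, the Markov property and the union bound give
\begin{equation}\label{e:basic}
\begin{gathered}
p_-^{|I|}\le\rho(I)\le\mu(I)\le(2|I|+1)^d\rho(I),\\
\rho(I\cup I')\ge\rho(I)\rho(I'),\qquad \mu(I\cup I')\le\mu(I)\mu(I').
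\end{gathered}
\end{equation}
In particular, $\log\E[\rho_t^{-a}]$ is subadditive in $t$ for $a\ge0$, so the following limit exists.

\begin{definition}
The moment function and the lifetime exponent are
\[
\Psi(a)=\lim_{t\to\infty}\frac1t\log\E[\rho_t^{-a}],\qquad
\theta=\theta(\lambda)=\sup\{a\ge0:\Psi(a)=0\}\in[0,\infty].
\]
\end{definition}

Since $\Psi$ is nonnegative and nondecreasing, it vanishes on $[0,\theta)$.

\subsection{Comparison with Multiplicative Processes}

The first lemma is the analogue of raising the barrier in \cite{JT}. Its bound does not depend on the length of the interval.

\begin{lemma}\label{l:block}
If $0\le a<\theta$, then $\E[b(I)^{-a}]\le3^{da}$ for every $I$.
\end{lemma}

\begin{proof}
Let $T=|I|$ and $I_j=[jT,(j+1)T]$. Tile $\Z^d$ by translates of $\Lambda_T$, and let $Z_j$ be the number of tiles met by $\xi^{\{0\}}_{jT}$. The population in a tile survives $I_j$ with probability at most $b(I_j)$, and its descendants meet at most $3^d$ tiles. Thus the conditional mean of $Z_{j+1}$ is at most $3^db(I_j)Z_j$, as for a modulated branching process. It follows that $\rho_{kT}\le\prod_{j<k}3^db(I_j)$, and hence
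\[
\E[\rho_{kT}^{-a}]\ge\big(3^{-da}\,\E[b(I)^{-a}]\big)^k .
\]
Since $\Psi(a)=0$, the base on the right is at most one.
\end{proof}

The second lemma produces severe contractions of short duration.

\begin{lemma}\label{l:dip}
If $a>\theta$, there are $c,C>0$ such that for every $x\in(0,1/2]$ some integer $\ell(x)\le C\log(1/x)$ satisfies $\P[\mu_{\ell(x)}\le x]\ge cx^a$.
\end{lemma}

\begin{proof}
Suppose that $\P[\mu_t\le u]<u^a$ for all $t\ge1$ and $u\in(0,1)$. Then $\sup_t\E[\mu_t^{-a'}]<\infty$ for $\theta<a'<a$, and \eqref{e:basic} gives $\Psi(a')=0$, a contradiction. So $\P[\mu_t\le u]\ge u^a$ for some $t$ and $u\in(0,1)$. By \eqref{e:basic} and independence, $\P[\mu_{kt}\le u^k]\ge u^{ka}$. Take $k=\lceil\log x/\log u\rceil$.
\end{proof}

\section{Main Results}\label{s:main}

The following theorems hold for every $d\ge1$, and they include the case $\theta=\infty$.

\begin{theorem}\label{t:life}
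If $\lambda>\lambda_c$, then, as $L\to\infty$,
\[
\frac{\log\tau_L}{\log N}\to\theta\quad\text{in $\P$-probability},\qquad\qquad
\frac{\log\E[\tau_L]}{\log N}\to\theta .
\]
\end{theorem}

\begin{theorem}\label{t:cluster}
If $\lambda>\lambda_c$, then
\[
\lim_{t\to\infty}\frac{\log\P[t<\tau<\infty]}{\log t}=1-d\theta .
\]
\end{theorem}

\begin{theorem}\label{t:exponent}
For $\lambda>\lambda_c$ we have $\theta(\lambda)>1/d$. Moreover, $\theta(\lambda)<\infty$ if and only if $\lambda<\lambda_0/w_-$, and $\theta$ is strictly increasing on $(\lambda_c,\lambda_0/w_-)$.
\end{theorem}

\begin{remark}
Thus the temporal Griffiths phase is exactly the interval $(\lambda_c,\lambda_0/w_-)$, on which the process survives although its worst season is subcritical. On this interval $0<\kappa<d$. The bound agrees with the estimates of \cite{BVH} quoted above. Theorem~\ref{t:life} also covers $d=1$, which was not included in the prediction of \cite{VBLM}.
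\end{remark}

\begin{example}\label{ex:ksv}
Let $\omega_t$ equal $w_-$ with probability $q$ and $w_+$ otherwise. Consider oriented site percolation on $\{(x,t)\in\Z^2:x+t\text{ even}\}$, with levels that are independently bad with probability $q$. The theorem of \cite{KSV} says that, if the site density is supercritical on good levels and positive on bad ones, then percolation has positive probability for small $q$. Restrict our model to one spatial axis, and call a site open if its edges to both spatial neighbors are open. Choose $\lambda$ and $w_\pm$ so that $p_+^2$ is supercritical for the site model and $\lambda w_-<\lambda_0$. For small $q$ we obtain $\lambda_c\le\lambda<\lambda_0/w_-$. Hence the temporal Griffiths phase is nonempty for such laws, in every dimension.
\end{example}

The \textbf{proofs} of the three theorems are given in Section~\ref{s:proofs}.

\section{Discussion of Related Models}\label{s:related}

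\subsection{Reflected Multiplicative Processes}
In the setting of \cite{JT}, the moment function is strictly negative just before its zero, and the logarithm of the process behaves like a stable queue. Here a population can grow only polynomially, so $\Psi$ is identically zero up to $\theta$ and the queueing results cannot be applied. The condition $d\theta>1$ takes the place of stability. Informally, contractions that can destroy a cluster of age $t$ occur at rate $t^{-d\theta}$, and this rate must be summable.

\subsection{Questions That Remain}
Our results concern discrete time and bounded i.i.d.\ environments. We do not treat the continuous-time process simulated in \cite{BVH}, and we obtain exponents rather than asymptotic constants. We also do not decide whether $\kappa\to d$ as $\lambda\downarrow\lambda_c$, or whether the inequality $\lambda_c\le\lambda_0/w_-$ is strict for every nondegenerate law, beyond those of Example~\ref{ex:ksv}.

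\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:exponent}}

First we show that survival forces $\theta\ge1/d$. Suppose that $\theta<a<1/d$, and choose $\eta>0$ with $(d+\eta)a<1$. Apply Lemma~\ref{l:dip} with $x=T^{-d-\eta}$ to disjoint subintervals of $[0,T]$ of length $\ell(x)$. With probability tending to one, one of them has $\mu\le x$, and then $\rho_T\le(2T+1)^dx\to0$. Thus $\P[\tau=\infty]=0$.

Next we use an inhomogeneous form of \cite[Theorem 2.38]{Grimmett}. Let $0<\gamma<1$. If every edge probability $p$ is replaced by $p^\gamma$, then an increasing event that depends on finitely many edges and had probability $h$ now has probability at least $h^\gamma$. This follows by induction on the number of edges from
\[
p^\gamma h_1^\gamma+(1-p^\gamma)h_0^\gamma
=h_0^\gamma+(ph_1)^\gamma-(ph_0)^\gamma\ge\big(h_0+p(h_1-h_0)\big)^\gamma,\qquad h_1\ge h_0,
\]
which holds because $z^\gamma$ is concave and $ph_0\le h_0$.

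For $\lambda_c<\lambda'<\lambda$, there is $\gamma<1$ with $(1-e^{-\lambda'w})^\gamma\le1-e^{-\lambda w}$ on $[w_-,w_+]$. Then $\rho_t(\lambda)\ge\rho_t(\lambda')^\gamma$, so
\[
\theta(\lambda)\ge\theta(\lambda')/\gamma>1/d .
\]
This also proves strict monotonicity where $\theta$ is finite.

Suppose that $\lambda w_-<\lambda_0$, and choose $w>w_-$ with $\lambda w<\lambda_0$. Subcritical homogeneous oriented percolation has finite mean cluster size \cite{AB}. By \eqref{e:basic}, its survival probability up to time $t$ is therefore at most $Ce^{-ct}$. Consequently $\Psi(a)\ge ac+\log\P[\omega_0\le w]$, which is positive for large $a$.

Finally, the homogeneous model at $\lambda_0$ has $\mu_t\ge1$ for all $t$. Otherwise, by continuity and \eqref{e:basic}, it would die out at a slightly larger parameter. So if $\lambda w_-\ge\lambda_0$, then $\rho_t\ge(2t+1)^{-d}$ and $\Psi\equiv0$. \qed

\subsection{Proofs of Theorems \ref{t:life} and \ref{t:cluster}: Extinction Bounds}\label{ss:ext}

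These bounds are needed only when $\theta<\infty$. Fix $a>\theta$.

Let $x=1/(2N)$, and divide time into intervals of length $\ell(x)$. By Lemma~\ref{l:dip}, in each interval all paths starting from $\Lambda_L$ die with $\P$-probability at least $cx^a/2$, independently for different intervals. Hence $\E[\tau_L]\le CN^a\log N$. Markov's inequality and $a\downarrow\theta$ give both upper bounds in Theorem~\ref{t:life}.

Now let $x=(4t+1)^{-d}/2$, and divide $[t,2t]$ into intervals of length $\ell(x)$. Since $da>1$, the probability that one of them has $\mu\le x$ is at least $ct^{1-da}/\log t$. This event is independent of $\{\tau>t\}$. At the start of the first such interval the cluster has at most $(4t+1)^d$ sites, so it dies there with conditional probability at least $1/2$. Thus
\[
\P[t<\tau<\infty]\ge c\,\P[\tau=\infty]\,t^{1-da}/\log t ,
\]
which gives the lower bound in Theorem~\ref{t:cluster}.

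\subsection{Spreading and Merging}

The opposite bounds require us to show that a surviving population regrows. This subsection gives qualitative estimates, and the next one makes them quantitative. Fix $\lambda_c<\lambda'<\lambda$, and put
\[
\zeta=1-e^{-(\lambda-\lambda')w_-},\qquad v=\zeta/(2d).
\]
The $\lambda$-open edges can be coupled to contain both the $\lambda'$-open edges and an independent set of extra edges of density $\zeta$.

At any parameter above $\lambda_c$,
\begin{equation}\label{e:big}
\P[\xi^{\Lambda_n}\text{ survives forever}]\to1\qquad\text{as }n\to\infty .
\end{equation}
Indeed, the event $\{\lim_t\rho_t>0\}$ is invariant under time shifts by \eqref{e:basic}, so it has probability one. Given such an $\omega$, spatial ergodicity shows that some site survives almost surely. Also, the size of the population tends to infinity almost surely on survival, because a population of bounded size dies in one step with probability bounded away from zero.

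A \emph{seed} with center $y$ is a set $y+\Lambda_n$. If all edges inside $y+\Lambda_n$ are open for $dn$ steps, then the site $y$ produces this seed. This has $\Pw$-probability at least a constant $c_n>0$.

The first lemma converts the extra edges into a drift.

\begin{lemma}\label{l:drift}
Let $\delta>0$, and let $n$ be sufficiently large. For all large $T$ and every $\varsigma\in\{-1,1\}^d$, with $\P$-probability at least $1-\delta$ the set $\xi_T^{\Lambda_n}$ contains a seed whose center satisfies $vT\le\varsigma_iy_i\le T$ for all $i$.
\end{lemma}

\begin{proof}
By symmetry take $\varsigma=(1,\dots,1)$. Let $T_1=T-dn$, and let $\Gamma$ be the set of $y$ such that all edges inside $(y+\Lambda_n)\times[T_1,T]$ are open. Its law is translation invariant and does not depend on $T$. For a finite set $A$,
\[
\P[A\cap\Gamma=\emptyset]\le(1-c_n)^{|A|/(4n+1)^d}.
\]
Let $\xi'$ be a $\lambda'$-process from $\Lambda_n$, with its own environment, independent of $\Gamma$. By \eqref{e:big}, for large $n$ and all $t$ beyond some $t_0$ we have $\P[\xi'_t\cap\Gamma=\emptyset]\le(\delta/2)^{2^d}$. Harris' inequality, applied to the $2^d$ closed orthants, then gives
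\begin{equation}\label{e:orth}
\P\big[\xi'_t\cap\Gamma\cap[0,\infty)^d=\emptyset\big]\le\delta/2,\qquad t\ge t_0 .
\end{equation}

Put $D=\Gamma\cap[vT,\infty)^d$, and let $h_t(A)$ be the $\P$-probability that $A\times\{t\}$ is connected to $D\times\{T_1\}$. Let $A'$ be the image of $A$ under one $\lambda'$-step. For every coordinate vector $e$ and every $t<T_1$,
\begin{equation}\label{e:shift}
h_t(A)\ge(1-\zeta)\,\E[h_{t+1}(A')]+\zeta\,h_{t+1}(A+e).
\end{equation}
To see this, condition on $A'$ and on the set $D'$ of sites at level $t+1$ that are connected to $D\times\{T_1\}$. These two sets are independent. If $A'$ meets $D'$, the connection is certain. If it does not, but $A+e$ meets $D'$, then an extra edge makes the connection with probability at least $\zeta$. This proves \eqref{e:shift}.

Iterate \eqref{e:shift}, letting the successive translations cycle through the coordinate directions. Since translations commute with the dynamics in law,
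\[
h_0(\Lambda_n)\ge\P\big[(\xi'_{T_1-M}+z_M)\cap D\ne\emptyset\big].
\]
Here $M$ is an independent binomial$(T_1,\zeta)$ variable, and $z_M$ is a function of $M$ whose coordinates are all at least $\lfloor M/d\rfloor$. With probability tending to one, $\lfloor M/d\rfloor\ge vT$ and $T_1-M\ge t_0$. So \eqref{e:orth} gives $h_0(\Lambda_n)\ge1-\delta$ for large $T$. Any site of $\xi^{\Lambda_n}_{T_1}\cap D$ is the center of a seed as required.
\end{proof}

Given $n$ and $\eta>0$, let $Q(I)$ be the $\Pw$-probability of the following event. The process started from $\Lambda_n$ at the beginning of $I$ contains, at the end of $I$, a seed centered within $\eta|I|$ of $z$, for every $z\in\Lambda_{v|I|}$. Let $Q^*(I)$ be the corresponding quantity for paths followed backward in time.

\begin{lemma}\label{l:spread}
Let $\eta,\delta>0$, and let $n$ be sufficiently large. Then $\E[Q(I)]=\E[Q^*(I)]\ge1-\delta$ whenever $|I|$ is large.
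\end{lemma}

\begin{proof}
Let $I=[0,T]$ and $z\in\Lambda_{vT}$. Divide $I$ into $M=\lceil6/\eta\rceil$ nearly equal stages. In each stage, restart from the current seed and apply Lemma~\ref{l:drift}, with signs that point toward the line $t\mapsto tz/T$. In a successful stage of length $T'$, each coordinate of the deviation from the line moves in the chosen direction by an amount in $[0,2T']$. So if all stages succeed, the deviation never exceeds $3T/M\le\eta T/2$.

It suffices to do this for the points of an $(\eta T/2)$-net of $\Lambda_{vT}$, whose size is bounded in terms of $\eta$ and $d$. A union bound over the stages and the net completes the proof.
\end{proof}

The next lemma connects two prescribed seeds. For $I=[s,s+T]$, let
\[
S(I)=\min_{|z|\le vT/6}\Pw\big[\Lambda_n\times\{s\}\text{ is connected to }(z+\Lambda_n)\times\{s+T\}\big].
\]

\begin{lemma}\label{l:meet}
Let $\delta>0$, and let $n$ be sufficiently large. Then $\E[S(I)]\ge1-\delta$ whenever $|I|$ is large.
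\end{lemma}

\begin{proof}
Put $H=\lceil50/v\rceil$ and $\eta=v/(24H)$. Let $I=[0,T]$ with $T$ large, and let $\ell=\lfloor T/H\rfloor$. Choose two adjacent intervals $I_j=[s_j,s_j+\ell]$, $j=1,2$, in the middle third of $I$. Fix $|z|\le vT/6$. The two points $0$ and $\lfloor vT/6\rfloor e_1$ are more than $4\ell$ apart, and each is within $vT/3$ of both $0$ and $z$.

Fix $j$. With probability at least $Q([0,s_j])\,Q^*([s_j+\ell,T])$, each of the two points has a forward seed at time $s_j$ and a backward seed at time $s_j+\ell$, both centered within $\eta T\le v\ell/12$ of it. Given the edges outside $I_j$, each of these two pairs is connected with probability at least $S(I_j)$. The two connections are independent, since their paths stay within $2\ell$ of the respective points. Hence
\[
S(I)\ge Q([0,s_j])\,Q^*([s_j+\ell,T])\,\big(1-(1-S(I_j))^2\big),\qquad j=1,2 .
\]
Let $\bar Q$ be the product of the four factors of type $Q$ or $Q^*$. Choosing the $j$ with the larger $S(I_j)$, we get
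\[
S(I)\ge\bar Q\,\big(1-(1-S(I_1))(1-S(I_2))\big).
\]
Both factors on the right are increasing in $\omega$, and $S(I_1)$ and $S(I_2)$ are independent.

Write $f(T)=\E[S([0,T])]$, and fix a small $\delta'>0$. By Harris' inequality and Lemma~\ref{l:spread}, for large $n$ and all large $T$,
\[
f(T)\ge\varphi\big(f(\lfloor T/H\rfloor)\big),\qquad\text{where }\varphi(y)=(1-\delta')(2y-y^2).
\]
The function $\varphi$ is increasing on $[0,1]$ and has the fixed point $y^*=2-1/(1-\delta')$, with $\varphi(y)>y$ on $(0,y^*)$. Also $f(T)>0$ for every $T$. Induction gives $\inf_Tf(T)>0$, and then $\liminf f\ge\varphi(\liminf f)$ forces $\liminf f\ge y^*$. Choose $\delta'$ with $y^*>1-\delta$.
\end{proof}

We can now dispense with seeds. Let $I=[s,t]$ and $2r\le|I|$. For sets $A$ at level $s$ and $B$ at level $t$, define
\[
\alpha(A)=\Pw[A\text{ is connected to level }s+r],\qquad
\beta(B)=\Pw[\text{level }t-r\text{ is connected to }B].
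\]
We say that $A$, respectively $B$, \emph{persists} when the corresponding event occurs. The two events are independent, and both are implied by the event $A\to B$ that $A$ is connected to $B$. Put
\[
\Delta_r(I)=\max_{A,B\subset\Lambda_{4r}}\big(\alpha(A)\beta(B)-\Pw[A\to B]\big).
\]
This is the largest probability that $A$ and $B$ both persist but are not connected.

\begin{lemma}\label{l:merge}
If $T=\lceil30/v\rceil r$, then $\Delta_r([0,T])\to0$ in probability as $r\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $\eta=v/20$, and take $n$ as in Lemmas~\ref{l:spread} and~\ref{l:meet}, with $\delta^2$ in place of $\delta$. Choose $M$ with $(1-c_n)^{M/2}\le\delta$. For $1\le i,j\le M$, put $s_i=idn$ and $t_j=T-jdn$, and let $m=\lfloor T/2\rfloor$. Call $i$ favorable if $Q([s_i,m])\ge1-\delta$, and call $j$ favorable if $S([m,t_j])\ge1-\delta$. For large $r$, Markov's inequality shows that, with probability at least $1-4\delta$, at least half of the $i$ and half of the $j$ are favorable. Fix such an $\omega$, and fix $A,B\subset\Lambda_{4r}$.

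For each favorable $i$ in turn, choose a descendant of $A$ at time $s_i-dn$, if there is one, and test whether it produces a seed at time $s_i$. Stop at the first success. The probability that $A$ persists and all tests fail is at most $\delta$. Do the same backward from $B$, using the favorable $j$.

If both searches succeed, the two centers lie in $\Lambda_{5r}$, so they are at most $10r\le vT/3$ apart. The edges between the two stopping times are still unexamined. With probability at least $1-\delta$, the forward seed produces at time $m$ a seed within $vT/40$ of the backward center. That seed is connected to the backward seed with probability at least $1-\delta$. Hence $\Delta_r([0,T])\le4\delta$.
\end{proof}

\subsection{Raising the Scale}

By Theorem~\ref{t:exponent} we may fix $1/d<a<a_1<\theta$ and $\eta\in(0,1/3)$ such that
\[
\nu=(d-3\eta)a-1>0 .
\]
Fix an integer $J\ge10$ with $(J/4)(1-a/a_1)\ge2+\nu$. Lemma~\ref{l:block} and H\"older's inequality give, for every interval $I$ and every event $\Omega$,
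\begin{equation}\label{e:holder}
\E[b(I)^{-a};\Omega]\le3^{da}\,\P[\Omega]^{1-a/a_1}.
\end{equation}

Let $K$ be a large multiple of $100$, and let $r_0$ be a large integer. Put $T_0=\lceil30/v\rceil r_0$ and $\delta_0=K^{-D}$, and define
\[
K_k=K^{k+1},\quad T_{k+1}=K_kT_k,\quad r_{k+1}=\frac{K_kr_k}{100},\quad
\delta_{k+1}=\delta_kK_k^{-\nu},\quad\eps_k=e^{-2^k\log^2K}.
\]
Here $D=D(\nu)$ is chosen so that $\delta_k\le K_k^{-4}$ for all $k$. Note that $\eps_{k+1}=\eps_k^2$, and that $\sigma_k=r_k/T_k$ equals $100^{-k}/\lceil30/v\rceil$.

Below, $C$ denotes constants that do not depend on $K$, $k$ or $r_0$. For any such constant, if $K$ is large enough, then for all $k\ge0$,
\begin{equation}\label{e:scales}
(C/\sigma_k)^C\le K_k^\eta,\qquad\eps_k\le\delta_k^C,\qquad2e^{-K_k^\eta}\le\eps_{k+1}.
\end{equation}

Fix $k$ and drop it from the notation. The intervals $[jT,(j+1)T]$ are called \emph{windows}. A window is \emph{good} if its value of $\Delta_r$ is at most $\eps$ and $b([t-r,t+r])\ge1-\eps$ at both of its endpoints $t$. Otherwise it is \emph{bad}. The statuses of pairwise nonadjacent windows are independent.

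A \emph{box} is a translate of $\Lambda_{3r}$. At an endpoint $t$ of a good window, every box $X$ satisfies
\begin{equation}\label{e:cut}
\Pw[\text{an open path from level }t-r\text{ to level }t+r\text{ visits }X\times\{t\}]\ge1-\eps .
\end{equation}
In particular, $\alpha(X)\ge1-\eps$ and $\beta(X)\ge1-\eps$ there. The \emph{weight} of a maximal run $[t_1,t_2]$ of bad windows is $b([t_1-r,t_2+r])$.

The following deterministic-environment lemma shows that the costs of the bad runs multiply.

\begin{lemma}\label{l:chain}
Let $[s,t]$ consist of $q$ good windows, including the first and the last, and at most $J$ bad ones. Let $\Pi$ be the product of the weights of its bad runs, and let $|x-y|\le qr-4J(J+1)T$. There is a set of edges, called a tube, whose translates by $3JT\Z^d$ are disjoint and for which
\begin{equation}\label{e:chain}
\Pw[A\to B\text{ within the tube}]\ge\chi\,\Pi\,\alpha(A)\beta(B)-2q\eps,\qquad\chi=(\sigma/C)^{2dJ},
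\end{equation}
for all $A\subset x+\Lambda_{3r}$ at level $s$ and $B\subset y+\Lambda_{3r}$ at level $t$.

If there are no bad windows, it suffices that $|x-y|\le qr$, and \eqref{e:chain} holds with $\chi\Pi$ replaced by $1$. If in addition $x=y$, the tube can be taken inside $x+\Lambda_{2T}$.
\end{lemma}

\begin{proof}
Let $W_i=[s_i,t_i]$, $1\le i\le q$, be the good windows. We choose a box $X_i$ at level $s_i$ and a box $Y_i$ at level $t_i$. For $i<q$, call an open path from level $t_i-r$ to level $s_{i+1}+r$ a \emph{bridge} if it visits $Y_i$ and $X_{i+1}$.

If $t_i=s_{i+1}$, take $X_{i+1}=Y_i$. By \eqref{e:cut}, a bridge then exists with probability at least $1-\eps$. Otherwise $[t_i,s_{i+1}]$ is a bad run. The paths counted in its weight stay in $\Lambda_{2(J+1)T}$, which is covered by $(C/\sigma)^d$ boxes centered in it. By the pigeonhole principle, there is a displacement from $Y_i$ to $X_{i+1}$, of norm at most $4(J+1)T$, for which a bridge has probability at least $(\sigma/C)^{2d}$ times the weight.

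Center $X_1$ at $x$. Choose the displacements from $X_i$ to $Y_i$, each of norm at most $r$, so that $Y_q$ is centered at $y$. The assumption on $|x-y|$ makes this possible. The tube consists of the edges of all paths from level $s$ to level $t$ that visit all these boxes. Such a path stays within $3r+JT$ of the center of the last box that it visited, which gives the disjointness. If there are no bad windows and $x=y$, take all the displacements to be zero.

Let $A_i\subset X_i$ be the set reached from $A$ by open paths through the earlier boxes, with $A_1=A$. For $i<q$, let $B_i\subset Y_i$ be the set of sites from which an open path leads through $X_{i+1}$ to level $s_{i+1}+r$. Put $B_q=B$. The sets $A_i$ and $B_i$ are determined by edges outside $W_i$, and they lie in a common translate of $\Lambda_{4r}$. So, except on an event of probability at most $q\eps$, we have $A_i\to B_i$ for every $i$ such that both $A_i$ and $B_i$ persist in $W_i$.

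The $i$th bridge implies that $B_i$ persists, and $A_i\to B_i$ implies that $A_{i+1}$ persists. Hence, off the exceptional event, $A$ is connected to $B$ within the tube whenever $A$ and $B$ persist and all bridges exist. These last events depend on disjoint time intervals, so their joint probability is at least $(1-\eps)^q\chi\Pi\,\alpha(A)\beta(B)$. This gives \eqref{e:chain}, and the same argument covers the case without bad windows.
\end{proof}

The main estimate is proved by induction on the scale.

\begin{lemma}\label{l:ind}
One can choose $K$, and then $r_0$, so that for every $k\ge0$,
\begin{align}
\P\big[\Delta_{r_k}([0,T_k])>\eps_k\big]&\le\delta_k,\label{e:H1}\\
\E\big[b(I)^{-a};\,b(I)<1-\eps_k\big]&\le\delta_k\qquad\text{for }2r_k\le|I|\le(J+1)T_k.\label{e:H2}
\end{align}
In particular, a window of scale $k$ is bad with probability at most $3\delta_k$.
\end{lemma}

\begin{proof}
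For fixed $K$, the case $k=0$ holds for large $r_0$, by Lemma~\ref{l:merge}, \eqref{e:big} and \eqref{e:holder}. Assume that both statements hold at scale $k$. Drop this index, write $R=K_k$, and use primes for scale $k+1$. All inequalities between the parameters below follow from \eqref{e:scales} and $\delta\le R^{-4}$.

Let $I'$ start at time $0$ and satisfy $2r'\le|I'|\le(J+1)T'$. List the windows that cover $I'$, together with $J+1$ further windows on each side. The list has at most $CR$ members. Let $\Omega_0$ be the event that at most $J$ of them are bad, and let $\Pi$ be the product of the weights of the bad runs in the list.

\medskip\noindent\emph{Step 1: the environment.}
Among any $J+1$ windows, at least half have indices of the same parity. Hence
\begin{equation}\label{e:many}
\P[\Omega_0^c]\le(CR\delta)^{J/2}\le\delta^{J/4}.
\end{equation}
Consider a prescribed run $[t_1,t_2]$ of at most $J$ windows. By the induction hypothesis,
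\[
\E\big[b([t_1-r,t_2+r])^{-a};\text{ its first window is bad}\big]\le\delta+2^a\cdot3\delta .
\]
The variables under this expectation are independent for nonadjacent runs. Summing over the number, positions and lengths of the runs gives
\begin{equation}\label{e:prod}
\E[\Pi^{-a};\,\Omega_0,\ \Pi<1]\le\sum_{i\ge1}(CR\delta)^i\le CR\delta .
\end{equation}

In Steps 2 and 3, fix $\omega\in\Omega_0$ with $\Pi\ge\eps^{1/2}$. Define
\[
g=\Big\lfloor\frac{r'}{(J+3)T}\Big\rfloor,\qquad G=3JT\Z^d\cap\Lambda_{(g-1)r}\subset\Lambda_{r'} .
\]
Then $(\sigma^2R/C)^d\le|G|\le R^d$, and so $\chi|G|\ge8R^{d-\eta}$.

\medskip\noindent\emph{Step 2: parallel tubes.}
Suppose that Lemma~\ref{l:chain} applies to some windows of the list and to points $x,y$. Suppose also that, for every $z\in G$, we are given sets $A_z\subset x+z+\Lambda_{3r}$ and $B_z\subset y+z+\Lambda_{3r}$ with $\alpha(A_z)\ge1/2$ and $\beta(B_z)\ge1/2$. Each translate of the tube connects $A_z$ to $B_z$ with probability at least $\chi\Pi/4-CR\eps\ge\chi\Pi/8$. These events are independent, so
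\begin{equation}\label{e:tubes}
\Pw[A_z\not\to B_z\text{ for all }z\in G]\le\exp(-R^{d-\eta}\Pi).
\end{equation}

Apply this from a good window of the list before $I'$ to a good window after $I'$, with $x=y=0$ and with full boxes as $A_z$ and $B_z$. The distance condition holds because $q\ge2r'/T-J$ and $\sigma^2R$ is large. At time $0$, a connecting path is within $r'+3r+(J+1)T\le2r'\le|I'|$ of the origin. Therefore
\begin{equation}\label{e:bprime}
b(I')\ge1-\exp(-R^{d-\eta}\Pi).
\end{equation}

\medskip\noindent\emph{Step 3: merging at the new scale.}
Suppose that $I'=[0,T']$. We claim that
\begin{equation}\label{e:dprime}
\Delta_{r'}(I')\le2(R^C\eps)^3+\exp(-R^{d-\eta}\Pi).
\end{equation}
Fix $A,B\subset\Lambda_{4r'}$. The interval $[0,r']$ contains $J+3$ disjoint groups of $g$ consecutive windows, and at least three of these groups are entirely good.

Consider such a group. Let $s$ be its starting time, and let $u$ be the starting time of its last window. Call a box $X$ \emph{rich} if $\alpha(\xi^A_u\cap X)\ge1/2$, where $\alpha$ is computed at level $u$. Say that the group \emph{succeeds} if, for some $x\in\Lambda_{5r'}$, all the boxes $x+z+\Lambda_{3r}$ with $z\in G$ are rich. Success depends only on the edges before time $u$.

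Condition on the edges before time $s$, and note that $\xi_s^A\subset\Lambda_{5r'}$. Fix $x\in\Lambda_{5r'}$ and $z\in G$. Let $\tilde A=\xi^A_s\cap(x+\Lambda_{3r})$, and let $\tilde B$ be the set of sites of $x+z+\Lambda_{3r}$ at level $u$ that are connected to level $u+r$. The set $\tilde B$ is independent of the edges before time $u$, and by \eqref{e:cut} the mean of $\beta(\tilde B)$ is at least $1-\eps$. So Lemma~\ref{l:chain}, with no bad windows, gives
\[
\Pw[\tilde A\text{ persists},\ \tilde A\not\to\tilde B]\le2g\eps .
\]
If $x+z+\Lambda_{3r}$ is not rich, then, given the edges before time $u$, the set $\xi^A_u$ misses $\tilde B$ with probability at least $1/2$. In that case $\tilde A\not\to\tilde B$. Thus the probability that $\tilde A$ persists while this box is not rich is at most $4g\eps$.

Cover $\Lambda_{5r'}$ by at most $R^d$ boxes centered in it. If $\xi^A_u\ne\emptyset$, then the part of $\xi^A_s$ in one of these boxes persists. Summing over the boxes and over $z\in G$, we find that the conditional probability that $\xi^A_u\neq\emptyset$ while the group fails is at most $R^C\eps$. Hence the probability that $\xi^A_{r'}\neq\emptyset$ while all three groups fail is at most $(R^C\eps)^3$. The same bound holds backward from $B$, since \eqref{e:cut} and \eqref{e:chain} are symmetric in time.

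Stop each of the two searches at its first success, at times $u\le r'$ and $u^*\ge T'-r'$, with points $x,y\in\Lambda_{5r'}$. The edges in $[u,u^*]$ are unexamined, and the first and last windows of this interval are good. It contains $q\ge R/2$ good windows, so
\[
qr-4J(J+1)T\ge50r'-r'\ge|x-y| .
\]
Applying \eqref{e:tubes} to the forward and backward populations in the rich boxes proves \eqref{e:dprime}.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\Omega_1=\Omega_0\cap\{\Pi\ge R^{-d+2\eta}\}$. On $\Omega_1$, \eqref{e:bprime} gives $b(I')\ge1-\eps'$, and \eqref{e:dprime} gives $\Delta_{r'}(I')\le\eps'$ when $|I'|=T'$. Since $b\le1$, both statements at scale $k+1$ will follow from
\begin{equation}\label{e:goal}
\E[b(I')^{-a};\Omega_1^c]\le\delta'.
\end{equation}

On $\Omega_0\cap\{\eps^{1/2}\le\Pi<R^{-d+2\eta}\}$, \eqref{e:bprime} implies $b(I')\ge R^{d-2\eta}\Pi/2$. By \eqref{e:prod}, this event contributes at most
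\[
CR^{1-(d-2\eta)a}\delta=CR^{-\eta a}\delta'\le\delta'/2 .
\]
By \eqref{e:many} and \eqref{e:prod}, the rest of $\Omega_1^c$ has probability at most $\delta^{J/4}+CR\delta\eps^{a/2}\le2\delta^{J/4}$. By \eqref{e:holder} and the choice of $J$, it contributes at most $C\delta^{2+\nu}\le\delta'/2$. This proves \eqref{e:goal}.
\end{proof}

\subsection{Proofs of Theorems \ref{t:life} and \ref{t:cluster}: Survival Bounds}

Keep the parameters of Lemma~\ref{l:ind} fixed. Since $\log T_k$ is of order $k^2$ and $\log K_k$ is of order $k$, we have, as $k\to\infty$,
\[
T_{k+1}=T_k^{1+o(1)},\qquad r_k=T_k^{1+o(1)},\qquad\delta_k=T_k^{-\nu+o(1)}.
\]

\begin{proof}[Proof of Theorem \ref{t:life}]
Let $k$ be the largest index with $2T_k\le L$, and let $h=\lceil1/(k\delta_k)\rceil$. The first $h$ windows of scale $k$ are all good with probability at least $1-3h\delta_k$. On this event, apply Lemma~\ref{l:chain} with $x=y=0$ and full boxes. It gives an open path inside $\Lambda_L$ from level $0$ to level $hT_k$, with probability at least $1-(2h+2)\eps_k$. Hence
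\[
\P[\tau_L\le hT_k]\le7h\delta_k\to0,\qquad hT_k=L^{1+\nu+o(1)}=L^{(d-3\eta)a+o(1)} .
\]
Letting $\eta\downarrow0$ and $a\uparrow\theta$ gives the lower bound in probability, and therefore also the lower bound for the mean. The upper bounds were proved in Subsection~\ref{ss:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cluster}]
Suppose that the $K_j$ windows of scale $j$ in $[0,T_{j+1}]$ are all good. This fails with probability at most $3K_j\delta_j$. Lemma~\ref{l:chain}, with $A=\{0\}$ and $B=\Lambda_{3r_j}$, then gives
\[
\rho_{r_{j+1}}\ge\rho_{T_{j+1}}\ge\rho_{r_j}-3K_j\eps_j .
\]
Consequently,
\[
\P[r_k<\tau<\infty]=\sum_{j\ge k}\E[\rho_{r_j}-\rho_{r_{j+1}}]\le\sum_{j\ge k}3K_j(\delta_j+\eps_j)=T_k^{-\nu+o(1)} .
\]
Taking the largest $k$ with $r_k\le t$ yields
\[
\P[t<\tau<\infty]\le t^{1-(d-3\eta)a+o(1)}.
\]
Letting $\eta\downarrow0$ and $a\uparrow\theta$ gives the upper bound. The lower bound was proved in Subsection~\ref{ss:ext}.
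\end{proof}

\end{document}
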